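\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{obs}{Observation}
\newtheorem{lemma}{Lemma}
\newcommand{\Ot}{\widetilde O}
\newcommand{\polylog}{\operatorname{polylog}}

\begin{document}
\title{Text Quilts: Indexing a Changing Text in Square-Root-Logarithmic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A text that only grows can be indexed in constant time per letter. When its letters may be overwritten, every known index with near-optimal queries spends at least logarithmic time per change. We show that logarithmic time is unnecessary, and we determine the cost of a substitution up to powers of $\log\log n$.

Our structure, the {\em text quilt}, handles a substitution anywhere in a text of length $n$ in $\sqrt{\log n}\,(\log\log n)^{O(1)}$ amortized expected time. It lists the $occ$ occurrences of a pattern of length $m$ in $O(m+(1+occ)\polylog n)$ time, and in $O(m+occ)$ time when $m\le\sqrt{\log n}$. Answers are correct with high probability.

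We also show that no index with these query times can be updated much faster. In the cell-probe model a substitution requires $\Omega(\sqrt{\log n}/(\log\log n)^{3/2})$ time, even with amortization, randomization and unlimited preprocessing.
\end{abstract}

\section{Introduction}

In the {\em indexing} problem a text $T$ of length $n$ is preprocessed so that the occurrences of a pattern $P$ can be found in time governed by its length $m$. The classical solutions are the suffix tree~\cite{W} and the suffix array~\cite{MM}. Cole, Kopelowitz and Lewenstein~\cite{CKL} combined the two into the suffix tray, and into the suffix trist for texts that grow one letter at a time. Their bounds were improved in~\cite{FG15}. With randomization, growing texts are now well understood: Kucherov and Nekrich~\cite{KN} obtain constant time per letter and $O(m+occ)$ time per query.

The paper~\cite{CKL} ends by asking for structures from which text can also be removed. Indexing a text that changes at arbitrary places has been studied since Gu, Farach and Beigel~\cite{GFB}. Ferragina and Grossi~\cite{FG98} obtained optimal queries with $O(\sqrt n)$ time per edit. The update time was lowered to $O(\log^3 n)$ by Sahinalp and Vishkin~\cite{SV}, to $O(\log^2n\log\log n\log^*n)$ by Alstrup, Brodal and Rauhe~\cite{ABR}, and to $O(\log^2 n)$ by Gawrychowski et al.~\cite{GKK}. See~\cite{NT} for recent work on compressed variants.

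These polylogarithmic solutions maintain a locally consistent parsing of the text~\cite{SV,MSU}. It has $\Theta(\log n)$ levels, and overwriting one letter changes all of them. Even a binary tree of fingerprints has this cost, and $\Omega(\log n)$ is a true lower bound for comparing strings under splits and concatenations~\cite{GKK}.

We ask what the simplest edit, the {\em substitution} of one letter for another, really costs. This is the natural setting in which to look for a large saving, since under insertions and deletions merely keeping track of positions costs $\Omega(\log n/\log\log n)$ per operation~\cite{FS}. The answer turns out to be $\sqrt{\log n}$, up to powers of $\log\log n$. Our {\em text quilt} achieves this update time. It finds an occurrence in $O(m+\polylog n)$ time, and in $O(m)$ time if $m\le\sqrt{\log n}$ (Theorem~\ref{thm:upper}). No index with these query times does substantially better (Theorem~\ref{thm:lower}). To our knowledge this is the first index with near-optimal queries and sublogarithmic substitutions. Unlike the suffix trist it is randomized and amortized. It also uses slightly superlinear space, and it reports occurrences more slowly than~\cite{GKK}.

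The idea is to postpone every expensive computation until many places in the text need the same one, and then to do it once for all of them. A place that is still waiting has a rare content, so a query can afford to inspect it directly. This allows us to keep only $O(\log\log n)$ levels of the parsing, each of them with holes. A substitution then costs $(\log\log n)^{O(1)}$ updates of a planar point set.

Several ingredients come from earlier work. We represent occurrences that cross a boundary by planar points, as in~\cite{ABR}, and we use a length-restricted parsing, as in~\cite{BGP,KK}. Amir et al.~\cite{ALLS} covered a changing text by substrings of one fixed pattern. We cover it by substrings of templates, which are created from frequent adjacent pairs in the spirit of Re-Pair~\cite{LM}. Our range structure uses the packed buffers of~\cite{CP,Wil,CT}.

\section{Cuts, Labels and Ranges}

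We work on a word RAM with $\Theta(\log n)$-bit words, for large $n$. Letters are positive integers of $O(\log n)$ bits. Let $\gamma=\log\log n$, and let $\Ot$ hide powers of $\gamma$. {\em Positions} lie between letters, and $T[a,b)$ is the string between positions $a$ and $b$. The text is padded with $\lceil\log n\rceil$ sentinels at each end. We freely use hash tables and $y$-fast tries~\cite{Y}. The latter support predecessor search and updates on $O(\log n)$-bit keys in $O(\gamma)$ amortized expected time.

The {\em fingerprint}~\cite{KR} of a string $X$ is $\varphi(X)=\sum_iX[i]z^i$ modulo a large prime of $O(\log n)$ bits, for a random $z$. It is kept together with $|X|$. Updates and queries do not depend on our random choices, and the index is rebuilt after every $n$ substitutions. Hence, with high probability, different substrings of the pattern and of the versions of $T$ have different nonzero fingerprints, and $z^i\ne1$ for $0<i\le2n$. We assume this throughout, and we tabulate $z^{\pm i}$ and $(1-z^i)^{-1}$.

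\subsection{Cuts}

A string is parsed in rounds, starting with one {\em block} per letter. In round $h=1,2,\ldots$ a block is {\em small} if it is shorter than $(3/2)^h$. The round has two steps.
\begin{enumerate}
\item Each maximal run of equal small blocks is fused into one block, whose {\em root} is the repeated string. Afterwards adjacent small blocks have different roots.
\item Each maximal sequence of small blocks is colored by the fingerprints of the roots. Two steps of deterministic coin tossing~\cite{CV} give a proper coloring with $O(\gamma)$ colors, in which each color depends on $O(1)$ neighboring blocks. The sequence is broken before every block that has two neighbors of larger color, and each part is fused.
\end{enumerate}

Let $h_0=0$, let $h_1$ be least with $(3/2)^{h_1}\ge\gamma^{200}$, and let $h_{j+1}=\lceil1.01h_j\rceil$ for $j\ge1$. Put $\tau_j=(3/2)^{h_j}$. Let $D_0=1$, and for $j\ge1$ let $D_j$ be the least power of two above $C\gamma\tau_j$, where $C$ is a large constant. Finally put
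\[
\Lambda_j=100D_{j+1},\qquad M_j=\tau_j^{1/50},\qquad f_j=\lceil M_j^4\rceil .
\]
Let $L=O(\gamma)$ be least with $\Lambda_L\ge n$. Note that $D_{j+1}\ge100D_j$.

\begin{definition}
The blocks after round $h_j$ are the {\em $j$-blocks}, and their endpoints are the {\em $j$-cuts}. For $j\ge1$, a $j$-block is {\em long} if it has more than $D_j/2$ letters.
\end{definition}

Every $j$-cut is also a $(j-1)$-cut.

\begin{lemma}\label{lem:cuts}
Let $j\ge1$.
\begin{enumerate}
\item[(a)] An interval of length $\ell$ contains at most $6\ell/\tau_j+5$ $j$-cuts. For $\ell\le\Lambda_j$ this is at most $M_j$.
\item[(b)] A $(j-1)$-block of length at least $\tau_j$ is a $j$-block. A long $j$-block is a power of its root, which is shorter than $\tau_j$. If it is not a $(j-1)$-block, then the positions between consecutive copies of the root, called {\em $j$-seams}, are $(j-1)$-cuts.
\item[(c)] The letters within distance $D_j$ of a position determine whether it is a $j$-cut or a $j$-seam, whether the $j$-blocks touching it are long, and the roots of those that are.
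\item[(d)] A round takes $O(1)$ operations and fingerprint evaluations per block. All cuts of a given string can be found in linear time.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a) we show by induction that any $t$ consecutive blocks after round $h$ have total length at least $(t-4)(3/2)^h/6$. This is clear if $h=0$, or if $t/6$ of them are not small. Otherwise, observe that a small block that was not fused with another is the first of its sequence. So the $t$ blocks contain at least $2t-t/3-1$ blocks of round $h-1$, and $5t/3-5\ge\frac32(t-4)$. Also $\Lambda_j/\tau_j=O(\gamma\tau_j^{0.01})=o(M_j)$.

Only small blocks are fused, and Step~2 fuses $O(\gamma)$ of them at a time. So a long block was formed in Step~1, which gives (b). What happens at a position in round $h$ depends only on the letters and the previous cuts within distance $O((3/2)^h)$. These radii sum to $O(\tau_j)$, which is below $D_j/4$. This gives (c). Part (d) holds because the number of blocks decreases geometrically.
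\end{proof}

\begin{obs}\label{obs:slow}
With $O(L)$ time per substitution, the fingerprint of any substring of length $O(\Lambda_j)$, $j\ge1$, can be computed in $\Ot(M_j)$ time. For past versions of $T$ it takes a further factor $O(\log n)$.
\end{obs}

Indeed, store $\sum T[x]z^x$ for every aligned interval of length $D_i$, $0\le i\le L$, together with the history of this value. The substring is a union of $O(D_1+M_j)$ such intervals.

\subsection{Permanent Labels}

Strings will serve as coordinates of points. Their lexicographic ranks change too often, so we use labels that never change and pay for this in the query.

\begin{lemma}\label{lem:labels}
Suppose that $N\le n^2$ distinct strings, each shorter than $2^\kappa=n^{O(1)}$, arrive one at a time. They can be given permanent labels of $O(\log n)$ bits using $O((N+\log n)\kappa)$ operations in total, each a hash table access or the evaluation of the fingerprint of a prefix of the arriving string.

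For any nonempty string $Q$, the strings that begin with $Q$ are exactly those whose labels lie in a union of $\polylog n$ intervals. These intervals can be found with $\polylog n$ operations and fingerprint evaluations on prefixes, of length at most $|Q|$, of $Q$ and of the labeled strings.
\end{lemma}

\begin{proof}
Let $R$ be the least power of two above $4(\kappa+1)^2$, and let $r^*$ be least with $R^{r^*/2}\ge n^2$. We build a forest of {\em items}. Each item has a rank and a string. The arriving strings are the items of rank $0$, and an item of rank $r+1$ has $R$ slots for items of rank $r$. For each rank $r<r^*$ some strings are {\em open}, initially only the empty string. Every other string has a list, initially empty.

A new item of rank $r<r^*$ with string $S$ is placed as follows. Start with $h=0$. For $b=\kappa-1,\ldots,0$, if $h+2^b\le|S|$, consider $U=S[0,h+2^b)$. If $U$ is open, add $2^b$ to $h$. Otherwise append the item to the list of $U$. At the end, $S[0,h)$ is the {\em host} of the item, and every string whose list has reached size $R$ becomes open. The item takes a free slot in the newest item of rank $r+1$ whose string is the host. If there is no such slot, a new item of rank $r+1$ with this string is first created and placed.

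Let $N_r$ be the number of items of rank $r$. Each enters at most $\kappa$ lists, so at most $1+\kappa N_r/R$ strings are open for rank $r$. Each of them has at most one item of rank $r+1$ that is not full. Hence $N_{r+1}\le1+(\kappa+1)N_r/R$, and by induction $N_r\le2+N/R^{r/2}$. This gives the time bound and shows that $N_{r^*}\le3$. The label of a string is the number of its tree followed by the slot numbers on its path. It has $O(r^*\log R)=O(\log n)$ bits, and the labels below an item form an interval.

The string of an item is a prefix of the strings of its descendants. So it suffices to find the highest items whose strings begin with $Q$. Such an item has rank $r^*$, or its host has length $h<|Q|$. In the second case let $b$ be the highest bit in which $h$ and $|Q|$ differ. In step $b$ the item was appended to the list of $Q[0,q)$, where $q$ is $|Q|$ with its bits below $b$ cleared. We therefore test the items of rank $r^*$ and the items in $\kappa r^*$ lists of size at most $R$.
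\end{proof}

\subsection{Range Reporting}

Chan and Tsakalidis~\cite{CT} maintain planar points with update time $\log^{2/3+o(1)}n$ and optimal query time. We need faster updates and can afford slower queries.

\begin{lemma}\label{lem:range}
Consider $n^{O(1)}$ points with $O(\log n)$-bit coordinates, each in a {\em class} named by $O(\log n)$ bits. After $O(n)$ preprocessing, points can be inserted and deleted in $\Ot(\sqrt{\log n})$ amortized expected time. The points of a class that lie in a rectangle can be listed with $\polylog n$ delay.
\end{lemma}

\begin{proof}
Let $\ell=\Theta(\sqrt{\log n})$ be a power of two. We first treat coordinates of $\ell$ bits.

A {\em counter of order $g$} receives signed points with $g$-bit coordinates. It returns the signed number of those whose coordinates have two given nonempty prefixes. For $g=1$ it consists of four integers. For $g>1$ there are four kinds of queries, according to which of the prefixes are longer than $g/2$. For each kind, a binary trie of depth at most $g$ routes every point by the upper halves of the coordinates with a long prefix. Each leaf has a counter of order $g/2$, which receives the lower halves of these coordinates and the upper halves of the others.

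Every counter and trie node is created on first use and has a buffer packed into a word. At order $g$, points leave a buffer in batches of $\lfloor\log n/(100g)\rfloor$. Table lookup passes a batch to the children in constant time. An update to a counter of order $\ell$ visits $(\ell/g)^2\cdot O(g)$ buffers of order $g$, at amortized cost $O(g/\log n)$ each. Its total cost is thus $O(\log\ell)$. A query follows one path and scans $O(\ell)$ buffers.

Now divide the real coordinates into $A=O(\sqrt{\log n})$ digits of $\ell$ bits. An {\em $(a,b)$-box} fixes a class, the first $a$ digits of $x$ and the first $b$ digits of $y$. If $a,b<A$, its children are the $(a+1,b+1)$-boxes inside it. For each of the $O(A)$ values of $a-b$ the boxes form a forest. We store the points in one $y$-fast trie per forest, with their digits interleaved so that each box is a prefix of the key. A box with at least two nonempty children keeps these children in a counter of order $\ell$.

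An update changes at most one counter per forest, by at most two children. The affected box is the lowest one containing both the point and another point, and it is found from the two neighboring keys. This gives the update time.

A rectangle is a union of $O(\log^2n)$ products of two prefixes, and each product consists of children of a single box. If the box has at most one nonempty child, predecessor search finds it. Otherwise we list the nonempty children in the product by repeated halving with the counter. The points of a child are consecutive keys.
\end{proof}

\section{Text Quilts}

The text quilt has levels $j=1,\ldots,L$. Each level knows only some of the $j$-cuts of $T$. Missing work is represented by {\em requests}. A request has a {\em key} and an {\em extent}, which is an interval of the text. It stays {\em pending} until enough requests of its level and kind have the same key.

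\subsection{Parsing on Demand}

Level $j$ divides the positions into {\em $j$-cells} of $D_j$ consecutive positions. The {\em surroundings} of a $j$-cell are the positions within distance $5D_j$ of it. The {\em marks} of the cell are its $j$-cuts or, if it has none, its first and last $j$-seams. There are $O(\gamma)$ marks per cell.

A cell with a $(j-1)$-cut but no $j$-cut lies inside a long block that is not a $(j-1)$-block. It then has a seam within $\tau_j$ of each of its ends. Thus a cell has no marks exactly when it has no $(j-1)$-cuts.

The {\em tag} of a mark $x$ is $\varphi(T[x-D_j,x+D_j))$. Its right {\em head} is the text from $x$ to the next $j$-cut, shortened to $D_j/2$ letters if it is longer. The left head is symmetric and is read backwards.

\begin{definition}
A $j$-cell is {\em parsed} if its marks are recorded, each with its tag, the fingerprints and labels of its heads, and the fingerprints of the roots of the long blocks touching it. It is {\em ready} if its surroundings lie in the padded text and, for $j>1$, all $(j-1)$-cells meeting them are parsed.
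\end{definition}

A ready cell is parsed at once if $j=1$ or if it contains no $(j-1)$-cut. This takes $\Ot(1)$ time. Otherwise it files a {\em parse request}, whose extent is the cell widened by $6D_j$ on each side.

Let $p_1<\cdots<p_r$ be the $(j-1)$-cuts in the surroundings, and let $p$ and $q$ be the first and last of them in the cell. The key of the request is
\[
\Bigl(\ \sum_{t=1}^r\mathrm{tag}(p_t)\,\zeta^{\,p_t-p_1},\quad p-p_1,\quad q-p_1\Bigr),
\]
where $\zeta$ is a second, independent, random residue whose powers are also tabulated. With high probability, equal sums come only from equal sequences of offsets and tags.

Each cell maintains the sum of $\mathrm{tag}(x)\zeta^{x}$ over the recorded $(j-1)$-cuts $x$ in its surroundings, and the number of unparsed $(j-1)$-cells there. A $(j-1)$-cell affects these values for $O(1)$ cells. So readiness and keys are available in $\Ot(1)$ time.

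When $f_{j-1}$ parse requests of $j$-cells share a key, they are all served.

\begin{lemma}\label{lem:parse}
Any number of $j$-cells with a common key can be parsed in $\Ot(M_{j-1}^3)$ amortized time, plus $\Ot(1)$ per cell.
\end{lemma}

\begin{proof}
Align two of the cells at $p_1$. Every letter within $5D_j$ of $[p,q]$ lies in both surroundings, in a $(j-1)$-block that has some $p_t$ as an endpoint. If this block is not long, it lies in the string described by the tag of $p_t$. If it is long, that string determines its root, by Lemma~\ref{lem:cuts}(c). Hence the two texts agree within $5D_j$ of $[p,q]$. All marks lie in $[p,q]$, so the two cells have the same marks and records, up to a shift.

We compute these for one cell, by running rounds $h_{j-1}+1,\ldots,h_j$ on its surroundings. Roots of blocks formed earlier are taken from the records of level $j-1$. There are at most $M_{j-1}$ rounds on $O(M_{j-1})$ blocks, and a fingerprint costs $\Ot(M_{j-1})$ by Observation~\ref{obs:slow}. Labeling the heads is cheaper.
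\end{proof}

\subsection{Pieces and Patches}

A {\em stretch} is a maximal sequence of consecutive parsed $j$-cells. Its {\em stops} are its $j$-cuts, the first mark of its first cell, and the last mark of its last cell, where these exist. The intervals between consecutive stops of a stretch are the {\em $j$-pieces}.

A piece is either a $j$-block or a {\em fragment}, which is a part of a long block with a seam at one or both ends. A fragment has at least $D_j-2\tau_j>D_j/2$ letters. Fragments and long blocks are called {\em long pieces}. A long piece is a power $\rho^k$ of a root, and its fingerprint is $\varphi(\rho)(1-z^{k|\rho|})/(1-z^{|\rho|})$. Every other piece equals a head.

The $j$-pieces are grouped into {\em $j$-patches}. A new piece is a patch by itself. Two adjacent patches file a {\em merge request} if neither is a fragment and their union $[p,q)$ has length at most $\Lambda_j$. The key of this request is $(\mathrm{tag}(p),\varphi(T[p,q)),\mathrm{tag}(q))$, and its extent is $[p-D_j,q+D_j)$. By Lemma~\ref{lem:cuts}(c), pairs with the same key consist of the same sequence of blocks.

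When $f_j$ merge requests of level $j$ share a key, we choose a maximal family of disjoint pairs among them. It has at least $f_j/3$ members. We create one {\em template}, which represents their common sequence of blocks, and replace each chosen pair by a single patch that refers to the template.

A {\em slice} is a sequence of consecutive blocks of a template. For each of its at most $M_j^2$ slices, the template stores the fingerprint and a label in each reading direction. This takes $\Ot(M_j^4)$ amortized time.

When a piece disappears, its patch is replaced by at most two smaller patches, which are slices of the same template. A slice is {\em live} if it is contained in the slice of an existing patch. No patch ever joins an old template, so a slice that has died stays dead.

We use a separate instance of Lemma~\ref{lem:labels} for each level, for each direction, and for heads and slices. The {\em prefix coordinate} of a slice is the concatenation of the instance number, its forward label and its length. For a piece we use the label of the right head of its left end instead. {\em Suffix coordinates} are symmetric.

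\begin{lemma}\label{lem:coords}
Let $1\le|Q|\le2\Lambda_j$, with fingerprints of substrings of $Q$ available in constant time. In $M_j\polylog n$ time we can find $\polylog n$ disjoint intervals such that a piece or slice begins with $Q$ if and only if its prefix coordinate lies in one of them. The same holds for suffixes.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:labels} to every instance. A labeled string is stored as an interval of a version of $T$, so Observation~\ref{obs:slow} supplies its fingerprints. This misses only long pieces, of some level $i$, whose head is shorter than $Q$. Such a piece is the periodic extension of its head, and we store the period with the label of the head. The extension is unique by the Fine--Wilf theorem, since $D_i/2\ge2\tau_i$. So we look up the label of $Q[0,D_i/2)$ and check that $Q$ has the stored period. If it does, we add the coordinates with this label and length at least $|Q|$.
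\end{proof}

\subsection{Tilings and Their Points}

The $1$-patches cover the unpadded text, while higher levels have holes. We fill these holes from below.

\begin{definition}
A {\em boundary} of the tiling $\Pi_j$ is an endpoint of an $i$-patch, $i\le j$, that is not in the interior of a patch of level $i+1,\ldots,j$. The intervals between consecutive boundaries are the {\em tiles}.
\end{definition}

Every $j$-patch is a tile of $\Pi_j$. In general, a tile is a part of an $i$-patch that is not covered by higher patches. Stops of levels above $i$ are $i$-cuts, so a tile is a piece or a slice. It therefore has a fingerprint and coordinates. Tilings are not stored. The tile at a position is found by $O(L)$ predecessor searches among the endpoints of patches and the stops, in $O(\gamma^2)$ time.

An interval of the unpadded text is {\em quiet} if it contains the extent of no pending request. The next lemma shows that a quiet interval is tiled almost as if the parsing were complete.

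\begin{lemma}\label{lem:quiet}
Let $I$ be a quiet interval of length at most $\Lambda_j$.
\begin{enumerate}
\item[(a)] For $i\le j$, every boundary of $\Pi_j$ in $I$ at distance at least $9D_i$ from both ends of $I$ is an $i$-cut.
\item[(b)] $I$ contains at most $K=O(\gamma^2)$ boundaries of $\Pi_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $i$-cell in $I$ at distance at least $7D_i$ from both ends is parsed. Indeed, it is ready by induction on $i$, and it has no pending request because its extent lies in $I$.

We prove (a) by induction on $i$, the case $i=0$ being trivial. The boundary $x$ is an $(i-1)$-cut. Its $i$-cell and the two adjacent cells are parsed. Suppose that $x$ is not an $i$-cut. Then it is not a stop of level $i$ or higher, so it is an endpoint of a lower patch and is not inside an $i$-patch. Hence its stretch has no stop on one side of $x$, say the left. The first cell of the stretch then has no $(i-1)$-cut. It lies inside an $(i-1)$-block longer than $\tau_i$, which is also an $i$-block. The right end of this block is an $i$-cut in the stretch and is at most $x$, a contradiction.

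For (b), the boundaries within $9D_1$ of an end of $I$ are $1$-cuts, so there are $O(\gamma)$ of them. For $1\le i<j$, the positions whose distance from the nearer end lies in $[9D_i,9D_{i+1})$ form at most two {\em zones} of level $i$. The remaining middle part is a zone of level $j$.

A zone of level $i$ has length at most $\Lambda_i$. It contains $O(\gamma)$ stops of levels $i+1,\ldots,j$. By (a), its other boundaries are $i$-cuts, and they are not inside $i$-patches. If there were three of them, the zone would contain two adjacent $i$-patches made of blocks. Their merge request would be pending and would have its extent in $I$. So each of the $O(\gamma)$ zones has $O(\gamma)$ boundaries.
\end{proof}

A sequence $t_0,\ldots,t_r$ of tiles or blocks, $r\ge1$, is {\em represented} by the following point. Its coordinates are the suffix coordinate of $t_0$ and the prefix coordinate of $t_r$, and its class is $\varphi(t_1\cdots t_{r-1})$. The quilt keeps four kinds of points in the structure of Lemma~\ref{lem:range}.

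\begin{itemize}
\item \underline{Window points.} For every $j$-patch, we represent each sequence of $2$ to $K+1$ consecutive tiles of $\Pi_j$ that includes the patch.
\item \underline{Slice points.} We represent every live slice with at least two blocks.
\item \underline{Patch points.} A patch that runs from block $a$ to block $b$ of its template gives the point $(a,b)$, in a class belonging to the template.
\item \underline{Piece points.} A long $j$-piece gives the point $(0,y)$, where $y$ is its prefix coordinate, in a class belonging to level $j$.
\end{itemize}

\section{Answering Index Queries}

\subsection{Short Patterns}\label{sec:short}

Let $\ell_0=\lfloor\sqrt{\log n}\rfloor$. Patterns of length at most $\ell_0$ are handled by a position heap~\cite{EMOW} cut off at depth $\ell_0$. This is a trie in which every position $x$ of the text is stored at a node that spells a prefix of $T[x,x+\ell_0)$. Each node other than the root holds one position, except that nodes of depth $\ell_0$ hold a nonempty list. Nodes are indexed by their fingerprints. We also keep prefix fingerprints within each chunk of $\ell_0$ letters, so that short substrings have constant-time fingerprints.

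A query walks down along $P$, checks the at most $m$ positions on the way, and reports the subtree that it reaches. This takes $O(m+occ)$ time.

A substitution deletes and reinserts $\ell_0$ positions. To insert one, we find its deepest node by binary search, and then add a child or extend a list. If a deletion empties an inner node, we move a position up to it from a leaf below. Empty leaves are removed. To find a leaf, we partition the trie into paths that end in leaves, each stored as a balanced tree. Adding or removing a leaf changes one path by one node and causes at most one concatenation. Thus a substitution takes $O(\ell_0\gamma)$ time.

\subsection{Long Patterns}

Let $\ell_0<m\le n$, and choose $j\ge1$ with $\Lambda_{j-1}<m\le\Lambda_j$. In $O(m)$ time we compute the prefix fingerprints of $P$, its cuts and its shortest period $d$.

Let $X$ be the set of all positions that, for some $0\le i\le j$, are $i$-cuts of $P$ whose distance from the nearer end of $P$ lies in $[D_i,\Lambda_i]$. Then $|X|=\Ot(M_j)=\Ot(m^{1/50})$.

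\begin{obs}\label{obs:X}
Suppose that $P$ occurs at $s$, that $0<x<m$, and that $s+x$ is an $i$-cut of $T$, $i\le j$, within $\Lambda_i$ of an end of the occurrence. Then $x\in X$.
\end{obs}

To see this, take the largest $i'\le i$ such that $x$ is at distance at least $D_{i'}$ from both ends, and apply Lemma~\ref{lem:cuts}(c) at level $i'$.

For every $x\in X$ we compute the intervals of Lemma~\ref{lem:coords} for ending with $P[0,x)$ and for beginning with $P[x,m)$.

\bigskip\noindent\underline{\bf Search}

\begin{enumerate}
\item {\bf Pending requests.} For each level $i$ with $D_i\le m$, consider the $i$-cuts of $P$ at distance at least $D_i$ from both ends. For every pair of them within distance $\Lambda_i$, form the key of a merge request of level $i$. For every quadruple $p_1\le p\le q\le p_r$ of them within distance $\Lambda_i$, form the key of a parse request of level $i+1$, using prefix sums over the tags. A pending request with such a key is a {\em hit}, and it proposes a starting position for $P$. Verify each proposed position once, unless the proposed occurrence lies in a single tile of $\Pi_j$.

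\item {\bf Windows and slices.} For all $x\le y$ in $X$, list the points of class $\varphi(P[x,y))$ whose first element ends with $P[0,x)$ and whose last element begins with $P[y,m)$. A window point gives an occurrence. For a slice point, list the patches containing the slice by a query on the patch points. There is at least one, and each gives an occurrence.

\item {\bf Long pieces.} If $d\le m/2$, consider each value $o=(-x)\bmod d$ with $x\in X$. List the long pieces of level at most $j$ that begin with $P[d-o,d)\,P$. In each of them report the offsets $o,o+d,\ldots$ for as long as $P$ fits.
\end{enumerate}

\begin{lemma}\label{lem:hits}
Step~1 takes $O(m)$ time.
\end{lemma}

\begin{proof}
Level $i$ produces $O(mM_i^3/\tau_i)$ keys, each with fewer than $f_i$ pending requests. The number of hits is therefore $O(m\sum_i\tau_i^{-0.86})=O(m/\gamma^4)$. It suffices to spend $O(\gamma^4)$ time per hit.

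To verify a position $s$, we test the tiles of $\Pi_j$ that overlap $[s,s+m)$ from left to right, and stop at the first failure. Inner tiles are tested by fingerprints.

Now consider the last tile, of level $i$ say, which must begin with a suffix $Q$ of $P$. The first tile is symmetric. If the tile is a long piece and $|Q|>D_i/2$, we compare its head with $Q$ and check that $Q$ has the period of the piece. Otherwise the tile starts at an $i$-cut within $\Lambda_i$ of $s+m$, or at an $(i-1)$-cut within $\Lambda_{i-1}$ of $s+m$. By Observation~\ref{obs:X} we may reject unless $Q$ starts at a position of $X$. If it does, we look for the coordinate of the tile in the intervals of $Q$ by binary search. So each tile costs $O(\gamma^2)$.

On the part that has passed the tests, $T$ agrees with $P$. By Lemma~\ref{lem:cuts}(c), every pending request with its extent in this part is a hit proposing $s$. By Lemma~\ref{lem:quiet}(b), any $K+1$ consecutive boundaries there span such an extent. Hence we test $O(K)$ tiles per hit proposing $s$.
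\end{proof}

\begin{lemma}\label{lem:search}
The search reports exactly the occurrences of $P$, in time $O(m+(1+occ)\polylog n)$.
\end{lemma}

\begin{proof}
Steps~1 and~2 report only occurrences. For Step~3, suppose that a long piece of level at most $j$ contains $P$. Its root is shorter than $\tau_j<m/2$. By the Fine--Wilf theorem, $d$ divides the length of the root, so the entire piece has period $d$. Thus Step~3 also reports only occurrences.

Conversely, let $I=[s,s+m)$ be an occurrence. Suppose first that $\Pi_j$ has a boundary strictly inside $I$. If $I$ is not quiet, Step~1 finds it. If it is quiet, it overlaps at most $K+1$ tiles. By Lemma~\ref{lem:quiet}(a) and Observation~\ref{obs:X}, its inner boundaries correspond to positions of $X$. Let $i\le j$ be the highest level of a patch that overlaps $I$. Then $\Pi_i$ and $\Pi_j$ have the same boundaries inside $I$. So the tiles of $\Pi_i$ overlapping $I$ have a window point, and Step~2 finds it.

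Suppose next that $I$ lies in one tile but not in one piece. Slices of levels below $j$ are shorter than $P$, so the tile is a $j$-patch. The blocks overlapping $I$ form a live slice. The $j$-cuts inside $I$ correspond to positions of $X$, since $m\le\Lambda_j$. Again Step~2 finds $I$.

Finally, suppose that $I$ lies in one piece, which must be long. If it is a fragment, let $i$ be its level. Otherwise let $i$ be the first level at which it is a block. In both cases $I$ has an $i$-seam $s+x$ with $0<x\le\tau_i$. This is an $(i-1)$-cut, so $x\in X$. The piece starts at a position congruent to $s+x$ modulo $d$, and therefore Step~3 finds $I$.

Each occurrence is reported $O(KL)$ times, and repetitions are removed by hashing. Apart from Step~1 and the output, the search takes $O(m)+(|X|+M_j)^2\polylog n=O(m+\polylog n)$ time.
\end{proof}

\section{When a Letter Changes}

It remains to maintain the quilt. A substitution is carried out in three phases.

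\begin{enumerate}
\item For every $j$, the $j$-cells within distance $7D_j$ of the letter become unparsed, and their requests are withdrawn. The letter is then changed.
\item For $j=1,\ldots,L$, every ready unparsed $j$-cell without a request is parsed or files one. Pieces, patches and merge requests are adjusted to the new stretches. Requests are served whenever their number reaches the threshold.
\item The points are brought up to date.
\end{enumerate}

Consider a $j$-cell that is not reset in Phase~1. Its extent avoids the changed letter, and its surroundings avoid the $(j-1)$-cells that were reset. So if it was ready it stays ready, and its records or key stay valid. The same holds for the surviving patches and merge requests. The initial construction is the same procedure with all cells reset.

\begin{lemma}\label{lem:update}
The construction and $k\le n$ substitutions take $\Ot(n+k)$ time and $\Ot(n+k)$ insertions and deletions of points.
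\end{lemma}

\begin{proof}
A substitution resets $O(L)$ cells, so cells change status $O(n+kL)$ times. Each change creates or removes $O(\gamma)$ pieces, and each of these creates at most two patches. A merge decreases the number of patches. Hence $\Ot(n+k)$ patches and requests are created in all.

By Lemma~\ref{lem:parse}, serving parse requests costs $\Ot(1)$ per cell. A template of level $j$ costs $\Ot(M_j^4)$, including its slice points, and is charged to at least $f_j/3$ merges. The additive $O(\log n)$ items in each instance of Lemma~\ref{lem:labels} cost $o(n)$ in total.

To detect dead slices, we count for each slice the patches equal to it. A slice is live if this count is positive or if one of its two extensions by a block is live. When a count drops to zero we test this. If the slice has died, we continue with the two slices obtained by removing an end block. New patches are counted before the patch they replace is removed, so each slice dies once. This work is charged to the template.

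Patch points and piece points change $O(1)$ times per patch or piece. It remains to consider window points. Call a patch {\em changed} if it exists before or after the substitution, but not both. We insert or delete the windows of the changed patches. In addition, for each changed $i$-patch and each $j\ge i$, we recompute the windows of the unchanged $j$-patches that meet it, and of the $K+1$ nearest $j$-patches on each side. This suffices, because a tile can change only if it meets a changed patch.

Only $O(\gamma)$ unchanged $j$-patches meet a changed $i$-patch. This is clear for $j=i$. For $j>i$, an $i$-patch of length at most $\Lambda_i$ contains $O(\gamma)$ stops of level $j$, and a longer one is a single piece with no such stop in its interior. Each patch has $O(K^2)$ windows, and each window is computed from at most $K+1$ tiles in $\Ot(1)$ time.
\end{proof}

We rebuild after every $n$ substitutions, and the space is bounded by the time between rebuildings. Combining Section~\ref{sec:short} with Lemmas~\ref{lem:range}, \ref{lem:search} and~\ref{lem:update} gives our main result.

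\begin{theorem}\label{thm:upper}
Let $T$ be a text of length $n$ over a polynomially bounded integer alphabet. The text quilt of $T$
\begin{enumerate}
\item[(1)] is built in $n\sqrt{\log n}\,(\log\log n)^{O(1)}$ time and space;
\item[(2)] supports a substitution in $\sqrt{\log n}\,(\log\log n)^{O(1)}$ amortized time;
\item[(3)] finds an occurrence of a pattern of length $m$, or decides that there is none, in $O(m+\polylog n)$ time, and lists all occurrences in $O(occ\cdot\polylog n)$ additional time. For $m\le\sqrt{\log n}$ these bounds are $O(m)$ and $O(occ)$.
\end{enumerate}
The time bounds are expected, and each answer is correct with probability $1-n^{-c}$ for any chosen constant $c$.
\end{theorem}

\section{Why the Square Root Is Needed}

We now work in the cell-probe model, with cells and addresses of $O(\lambda)$ bits, where $\lambda=\log n$. Consider any randomized index that, after arbitrary preprocessing, handles $k$ substitutions with $(n+k)t_u$ expected probes. Suppose that it decides whether a pattern of length $m+1$ occurs with $t_q$ expected probes and error probability at most $0.01$. We assume that $t_q\ge1$, that $1\le t_u\le m$, and that $mt_q\le c\lambda/\gamma$ for a small constant $c$. We will show that $t_u=\Omega(m/\gamma)$.

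The proof uses the chronogram method~\cite{FS}. It separates often probed from rarely probed cells, as in the lower bounds for buffered hashing~\cite{VZ,IP}. Encoding planar points in a text goes back to~\cite{CHSTV}.

\subsection{The Hard Sequence}

Let $\beta$ be the largest integer with $(2m+1)\beta^{2m}\le n$, and let $N=\beta^m$. Then $\log\beta=\Omega(\gamma t_q/c)$. For all strings $x,y$ of length $m$ over $\beta$ letters, the text contains $x_m\cdots x_1\,\#\,y_1\cdots y_m$. To {\em activate} $(x,y)$ is to replace this $\#$ by $\$$. For $1\le i\le m$, the {\em query of type $i$} for $(x,y)$ is the pattern
\[
x_i\cdots x_1\,\$\,y_1\cdots y_{m-i}.
\]
There are $N$ queries of each type.

A round activates $N/100$ independent uniform pairs and then restores the text. (We omit roundings.) Among $n/N$ consecutive rounds there is one of expected cost $O(Nt_u)$. We ask one query at a uniformly random time in the second half of its activations. Going backwards from this time, divide the activations into epochs $0,\ldots,E$ of sizes $\lambda^{4e}N/\sqrt\beta$, with total size at most $N/200$. For small $c$ we may take $E\ge100t_q$. Each epoch costs $O(t_u)$ expected probes per activation.

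Let $g^*$ be a uniformly random query. Fix $e\ge1$ such that $g^*$ reads a cell last written in epoch $e$ with probability at most $0.01$. Let $W$ be the set of cells last written in this epoch, and let $A=(a^1,\ldots,a^k)$ be its pairs. Then $\mathbb E|W|=O(kt_u)$.

Let $Z$ consist of all random bits of the index, the query time, the operations before epoch $e$, and the addresses and contents of the cells written after it. Only the last part depends on $A$, so
\begin{equation}\label{eq:info}
\sum_{s=1}^k I(a^s;Z,a^1,\ldots,a^{s-1})=I(A;Z)=O(kt_u\lambda/\lambda^4)=o(k).
\end{equation}

Given $Z$, we can simulate a query as though epoch $e$ had written nothing. The {\em path} of the query is the set of cells read in the first $q=100t_q$ steps of this simulation. The real execution agrees with the simulation until it reads a cell of $W$. In particular, the path of $g^*$ meets $W$ with probability at most $0.01$. Note that $mq\le\lambda$.

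Choose $s$ and $i$ uniformly, and let $g$ be the query of type $i$ for $a^s$. By~\eqref{eq:info} and Pinsker's inequality, replacing $a^s$ by an independent uniform pair changes the distribution of $(Z,s,a^1,\ldots,a^s)$ by $o(1)$ in total variation.

\begin{obs}\label{obs:meet}
The path of $g$ meets $W$ with probability at least $0.94$.
\end{obs}

Indeed, $g^*$ may occur in the text, be answered wrongly, make more than $q$ probes, or read from $W$. Each event has probability at most $0.01$. So the simulation answers ``no'' within $q$ steps with probability at least $0.96$ for $g^*$, and at least $0.95$ for $g$. The real execution of $g$ answers ``yes'' with probability at least $0.99$.

\subsection{Busy Cells and Idle Cells}

A cell is {\em busy} if it lies on the paths of more than $\theta=N/(k\lambda^3)$ queries, and {\em idle} otherwise. The busy cells are determined by $Z$, and there are at most $mNq/\theta\le k\lambda^4$ of them.

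\begin{lemma}\label{lem:busy}
If $t_u\le c'm/\gamma$ for a small constant $c'$, then the path of $g$ contains a busy cell of $W$ with probability at most $0.03$.
\end{lemma}

\begin{proof}
Let $B$ be the set of busy cells in $W$. It is a subset of expected size $O(kt_u)$ of a known set of size at most $k\lambda^4$. Hence $H(B\mid Z)=O(kt_u\gamma)$, and so $I(A;Z,B)=O(kt_u\gamma)$. Write $a^s=(x^s,y^s)$. Since the pairs are independent, the chain rule gives
\[
\sum_{s,i}I\bigl(x_i^s;Z,B\mid y^s,x^s_1,\ldots,x^s_{i-1}\bigr)\le I(A;Z,B).
\]
The average term is $O(c')$. Let $g'$ be $g$ with the letter $x_i$ drawn afresh. By Pinsker's inequality, $(Z,B,g)$ and $(Z,B,g')$ are within $0.01$ in total variation.

Given $i$, the other letters of $g'$ are those of a random one of $k$ independent uniform samples from a set of size $N/\beta$. The expected distance of this empirical distribution from uniform is at most $\sqrt{N/(\beta k)}\le\beta^{-1/4}$. Thus $(Z,B,g')$ is within $o(1)$ of $(Z,B,g^*)$. The path of $g^*$ meets $B$ with probability at most $0.01$.
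\end{proof}

Call $(s,i)$ {\em fresh} if no idle cell on the path of its query lies on the path of the query of a lexicographically smaller $(s',i')$.

\begin{lemma}\label{lem:idle}
A random $(s,i)$ is fresh with probability $1-o(1)$.
\end{lemma}

\begin{proof}
By~\eqref{eq:info} we may assume that $a^s$ is uniform and independent of $Z$ and the earlier pairs. A query shares an idle cell with at most $q\theta$ queries. So the indices with $s'<s$ exclude at most $kmq\theta\le N/\lambda^2$ queries. For $s'=s$ and $i'<i$, the query of type $i'$ excludes at most $q\theta\le\sqrt\beta$ queries, and it does not involve the letter $x_i$. It therefore excludes $g$ with probability at most $\beta^{-1/2}=o(1/m)$.
\end{proof}

Suppose that $t_u\le c'm/\gamma$. By Observation~\ref{obs:meet} and the two lemmas, with probability at least $0.9$ the index $(s,i)$ is fresh and has an idle cell of $W$ on its path. Different fresh indices have different such cells. So $\mathbb E|W|\ge0.9km$, contradicting $\mathbb E|W|=O(kt_u)$. We have shown the following.

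\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that the following holds for texts of length $n$ over an alphabet of size $n$. If a randomized index decides patterns of length $m+1$ with $t_q\ge1$ expected probes and error at most $0.01$, and $mt_q\le c\log n/\log\log n$, then its amortized expected time per substitution is $\Omega(m/\log\log n)$.

In particular, an index that decides patterns of length $m\le\sqrt{\log n}$ in $O(m)$ time needs $\Omega(\sqrt{\log n}/(\log\log n)^{3/2})$ time per substitution.
\end{theorem}

The last statement follows by taking $m$ to be a small multiple of $\sqrt{\log n/\log\log n}$.

\section{Conclusions}

For indexes with the query times of Theorem~\ref{thm:upper}, a substitution costs $\sqrt{\log n}$ up to powers of $\log\log n$. Overwriting a letter is thus harder than appending one, but much cheaper than maintaining a full parsing.

Several gaps remain. Our query time is not $O(m)$ for pattern lengths between $\sqrt{\log n}$ and $\polylog n$, and for long patterns we pay polylogarithmic time per occurrence. The lower bound uses fast queries on short patterns. It does not apply if an additive polylogarithmic term is allowed for every $m$. Finally, we do not know whether the same update time is possible deterministically, in the worst case, or in linear space.

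\begin{thebibliography}{99}\small

\bibitem{ABR} S. Alstrup, G. S. Brodal and T. Rauhe. Pattern matching in dynamic texts. SODA 2000.

\bibitem{ALLS} A. Amir, G. M. Landau, M. Lewenstein and D. Sokol. Dynamic text and static pattern matching. {\em ACM Trans. Algorithms} 3, 2007.

\bibitem{BGP} O. Birenzwige, S. Golan and E. Porat. Locally consistent parsing for text indexing in small space. SODA 2020.

\bibitem{CP} T. M. Chan and M. P\u{a}tra\c{s}cu. Counting inversions, offline orthogonal range counting, and related problems. SODA 2010.

\bibitem{CT} T. M. Chan and K. Tsakalidis. Dynamic orthogonal range searching on the RAM, revisited. {\em J. Comput. Geom.} 9(2), 2018.

\bibitem{CHSTV} Y.-F. Chien, W.-K. Hon, R. Shah, S. V. Thankachan and J. S. Vitter. Geometric BWT: compressed text indexing via sparse suffixes and range searching. {\em Algorithmica} 71, 2015.

\bibitem{CKL} R. Cole, T. Kopelowitz and M. Lewenstein. Suffix trays and suffix trists: structures for faster text indexing. arXiv:1311.1762, 2013.

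\bibitem{CV} R. Cole and U. Vishkin. Deterministic coin tossing with applications to optimal parallel list ranking. {\em Information and Control} 70, 1986.

\bibitem{EMOW} A. Ehrenfeucht, R. M. McConnell, N. Osheim and S.-W. Woo. Position heaps: a simple and dynamic text indexing data structure. {\em J. Discrete Algorithms} 9, 2011.

\bibitem{FG98} P. Ferragina and R. Grossi. Optimal on-line search and sublinear time update in string matching. {\em SIAM J. Comput.} 27, 1998.

\bibitem{FG15} J. Fischer and P. Gawrychowski. Alphabet-dependent string searching with wexponential search trees. CPM 2015.

\bibitem{FS} M. Fredman and M. Saks. The cell probe complexity of dynamic data structures. STOC 1989.

\bibitem{GKK} P. Gawrychowski, A. Karczmarz, T. Kociumaka, J. {\L}acki and P. Sankowski. Optimal dynamic strings. arXiv:1511.02612; SODA 2018.

\bibitem{GFB} M. Gu, M. Farach and R. Beigel. An efficient algorithm for dynamic text indexing. SODA 1994.

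\bibitem{IP} J. Iacono and M. P\u{a}tra\c{s}cu. Using hashing to solve the dictionary problem (in external memory). SODA 2012.

\bibitem{KR} R. M. Karp and M. O. Rabin. Efficient randomized pattern-matching algorithms. {\em IBM J. Res. Dev.} 31, 1987.

\bibitem{KK} D. Kempa and T. Kociumaka. Dynamic suffix array with polylogarithmic queries and updates. STOC 2022.

\bibitem{KN} G. Kucherov and Y. Nekrich. Real-time string indexing in optimal time. arXiv:2611.13950, 2026.

\bibitem{LM} N. J. Larsson and A. Moffat. Off-line dictionary-based compression. {\em Proc. IEEE} 88, 2000.

\bibitem{MM} U. Manber and G. Myers. Suffix arrays: a new method for on-line string searches. {\em SIAM J. Comput.} 22, 1993.

\bibitem{MSU} K. Mehlhorn, R. Sundar and C. Uhrig. Maintaining dynamic sequences under equality tests in polylogarithmic time. {\em Algorithmica} 17, 1997.

\bibitem{NT} T. Nishimoto and Y. Tabei. Dynamic grammar-compressed self-index in $\delta$-optimal space. arXiv:2604.24080, 2026.

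\bibitem{SV} S. C. Sahinalp and U. Vishkin. Efficient approximate and dynamic matching of patterns using a labeling paradigm. FOCS 1996.

\bibitem{VZ} E. Verbin and Q. Zhang. The limits of buffering: a tight lower bound for dynamic membership in the external memory model. STOC 2010.

\bibitem{W} P. Weiner. Linear pattern matching algorithms. IEEE Symposium on Switching and Automata Theory, 1973.

\bibitem{Wil} B. T. Wilkinson. Amortized bounds for dynamic orthogonal range reporting. ESA 2014.

\bibitem{Y} D. E. Willard. Log-logarithmic worst-case range queries are possible in space $\Theta(N)$. {\em Inform. Process. Lett.} 17, 1983.

\end{thebibliography}
\end{document}
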